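\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{hypothesis}{Planted CSP hypothesis}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Etilde}{\widetilde{\EE}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ag}{\mathrm{ag}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\rsos}{\rho_{\mathrm{sos}}}
\newcommand{\rmon}{\rho_{\mathrm{mon}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Community Detection in Hypergraphs: Sharp Thresholds for Sum-of-Squares and for Robust Recovery}
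\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Sum-of-Squares relaxation of maximum likelihood is tight in a hypergraph stochastic block model with logarithmic degrees. Above the information-theoretic threshold, and apart from boundary cases, either a constant level of the hierarchy is tight or every level up to $n/\mathrm{polylog}(n)$ fails. A finite-dimensional optimization over pairwise independent distributions decides which. For graphs the first alternative always holds. For two equal communities in a $4$-uniform hypergraph, the transition occurs when the ratio of the two hyperedge probabilities is $7/3$.

We then allow a monotone adversary to add hyperedges inside communities and delete hyperedges across them. We give a polynomial-time algorithm that reaches the information-theoretic threshold above a second explicit ratio, which is in general smaller. Below this ratio the adversary makes recovery as hard as a planted constraint satisfaction problem. For $3$-uniform hypergraphs with $q\ge3$ equal communities the two ratios are $q+1$ and $q-2$.
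\end{abstract}

\section{Introduction}

Finding the communities of a network is a basic task of data analysis, and the \emph{stochastic block model} (SBM) \cite{HLL83} is a setting in which algorithms for it can be compared precisely. Take two communities of equal size, with edge probability $\alpha\log n/n$ inside them and $\beta\log n/n$ between them. Exact recovery then has a sharp threshold at $\sqrt\alpha-\sqrt\beta=\sqrt2$ \cite{ABH16,MNS16}. The semidefinite programming (SDP) relaxation of the maximum-likelihood estimator (MLE) is tight down to this threshold \cite{HWX16,Ban18}.

Other algorithms reach the same threshold, but a tight relaxation gives two more guarantees. It \emph{certifies} that its output maximizes the likelihood \cite{Ban16}. It is also \emph{robust} to a monotone adversary, who may add edges inside communities and delete edges between them \cite{FK01,HWX16b,PW17}. Such changes look helpful, yet they defeat many algorithms and can move the threshold for partial recovery \cite{MPW16}. For exact recovery of a planted partition in a graph, both guarantees come at no cost.

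Much less is known when the interactions involve $k\ge3$ vertices \cite{GD14}. Kim, Bandeira and Goemans \cite{KBG17} studied a Gaussian analogue of the hypergraph SBM. They showed that an SDP for the quadratic part of the likelihood comes within a constant factor of the statistical threshold. They raised two questions: how higher levels of the Sum-of-Squares (SoS) hierarchy perform, and which feature of the signal governs computational gaps.

In the hypergraph SBM itself, the statistical threshold is now known and is attained by algorithms that refine a spectral estimate \cite{KBG18,ZT23,DW23}. The SDP obtained by replacing hyperedges with cliques has its own threshold, which is in general worse \cite{KBG18,GJ23}. These results give neither of the two guarantees above. In particular, deleting a hyperedge that crosses communities may also delete pairs inside a community, so robustness for graphs does not transfer.

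We address both questions in the hypergraph SBM. We find the threshold of the whole SoS hierarchy, and we give a robust algorithm that works beyond it. Under a standard hardness hypothesis, the resulting thresholds for certification and for robust recovery are optimal among polynomial-time algorithms.

\subsection{The hypergraph SBM and its symmetric case}

Fix $k,q\ge2$, a probability vector $\pi$ on $[q]$ with positive rational entries, and a symmetric function $\psi:[q]^k\to(0,\infty)$. A labeling $x\in[q]^n$ is \emph{feasible} if it uses each label $s$ exactly $\pi_sn$ times. Let $y$ be a uniformly random feasible labeling. The hypergraph $H$ contains each $k$-set $e\subseteq[n]$ independently with probability
\begin{equation}\label{eq:model}
p_e=\psi(y_e)\,\frac{\log n}{\binom{n-1}{k-1}}.
\end{equation}
The goal is to recover the partition defined by $y$ with high probability, meaning with probability $1-o_n(1)$.

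For a tuple $\sigma$ of labels, write $\pi(\sigma)=\prod_j\pi_{\sigma_j}$. The information-theoretic threshold is $\CH=1$ \cite{AS15,KBG18,ZT23,DW23}, where
\[
\CH=\min_{s\ne t}\max_{\lambda\in[0,1]}\sum_{\tau\in[q]^{k-1}}\pi(\tau)
\Big[(1-\lambda)\psi(s,\tau)+\lambda\psi(t,\tau)-\psi(s,\tau)^{1-\lambda}\psi(t,\tau)^\lambda\Big].
\]

A tuple is \emph{monochromatic} if its labels are all equal, and \emph{crossing} otherwise. In the \emph{symmetric model}, $\pi$ is uniform and $\psi$ equals $\alpha$ on monochromatic tuples and $\beta$ on crossing tuples, with $\alpha>\beta>0$. In this case $\CH=(\sqrt\alpha-\sqrt\beta)^2/q^{k-1}$. The model that motivates \cite{KBG17} is the case $k=4$, $q=2$.

\section{Sum-of-Squares on the hypergraph SBM}

Up to negligible terms, the MLE maximizes
\[
\ell_H(x)=\sum_{e\in H}\log\psi(x_e)
\]
over feasible $x$. In the symmetric model this is the same as maximizing the number of monochromatic hyperedges.

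A function on $[q]^n$ has \emph{degree} at most $D$ if it is a sum of functions of at most $D$ coordinates. Let $x_{is}=\one\{x_i=s\}$. A \emph{pseudo-expectation} of degree $D$ is a linear functional $\Etilde$ on these functions such that $\Etilde1=1$ and $\Etilde p^2\ge0$ whenever $\deg p\le D/2$. For $D\ge k$, the degree $D$ relaxation is
\begin{equation}\label{eq:sos}
\begin{aligned}
\max\quad&\Etilde\,\ell_H(x)\\
\text{subject to}\quad&\Etilde\text{ is a pseudo-expectation of degree }D,\\
&\Etilde\Big[p(x)\Big(\sum_ix_{is}-\pi_sn\Big)\Big]=0\quad\text{for all }s\text{ and }\deg p<D.
\end{aligned}
\end{equation}
It is \emph{tight} if its value is $\ell_H(y)$ and every maximizer has $\Etilde\one\{x_i=x_j\}=\one\{y_i=y_j\}$ for all $i,j$.

Let $\cK$ be the set of row-stochastic $q\times q$ matrices $K$ with $\pi K=\pi$, and write $K_s$ for row $s$. A \emph{symmetry} is a permutation of $[q]$ that preserves $\pi$ and $\psi$. We identify it with its matrix. Define
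\begin{equation}\label{eq:Psi}
\Psi(K)=\sum_{\sigma\in[q]^k}\pi(\sigma)\psi(\sigma)\,\max_X\ \EE\log\psi(X_1,\dots,X_k),
\end{equation}
where the maximum is over \emph{pairwise independent} labels $X_1,\dots,X_k$ with $X_j\sim K_{\sigma_j}$. Each maximum is a linear program of constant size.

\begin{theorem}\label{thm:sos}
The following hold in every hypergraph SBM.
\begin{itemize}
\item[(i)] Suppose that $\CH>1$, and that $\Psi(K)<\Psi(\Id)$ for every $K\in\cK$ that is not a symmetry. Then there is a constant $D$ for which \eqref{eq:sos} is tight with high probability.
\item[(ii)] Suppose that $\Psi(K)>\Psi(\Id)$ for some $K\in\cK$. Then there is $c>0$ such that, with high probability, \eqref{eq:sos} has value at least $\ell_H(y)+cn\log n$ for every $D\le n/(\log n)^{7k}$.
\end{itemize}
\end{theorem}

We outline the argument; the proof is in Appendix \ref{app:sos}. Think of $K_{st}$ as the fraction of community $s$ that receives label $t$ from $x$. Near a given $K$, the dual of the linear program in \eqref{eq:Psi} bounds the objective by a quadratic, which a spectral estimate controls. Near $y$ we use a second certificate, which is exact for changes of one vertex and therefore works down to $\CH=1$. A polynomial partition of unity in $K$ joins these certificates without any loss at $y$. For (ii), we construct a pseudo-expectation that realizes the maximizers in \eqref{eq:Psi} on almost all hyperedges at once.

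Pairwise independence is known to govern SoS on random constraint satisfaction problems (CSPs). See \cite{AOW15,CdX26} for refutation algorithms and \cite{BCK15,KMOW17,CNP24} for lower bounds. The pseudo-expectation in (ii) is essentially that of \cite{KMOW17}, and we enforce the community sizes locally, in the spirit of \cite{KOS19}. What is new is the criterion for planted models and the exact tightness in (i).

For graphs, pairwise independence is independence. This has the following consequence, which was known for special families of block models \cite{HWX16b,PW17}. We are not aware of an earlier relaxation that is tight down to the threshold in all of them.

\begin{corollary}\label{cor:graph}
If $k=2$ and $\CH>1$, then a relaxation of constant degree is tight with high probability.
\end{corollary}

\begin{proof}
Let $(\sigma_1,X_1),(\sigma_2,X_2)$ be independent, with $\sigma_j\sim\pi$ and $X_j\sim K_{\sigma_j}$. Since $X_j\sim\pi$,
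\[
\Psi(\Id)-\Psi(K)=\EE\,\psi(\sigma)\log\frac{\psi(\sigma)}{\psi(X)}\ge\EE[\psi(\sigma)-\psi(X)]=0.
\]
Equality forces $\psi(\sigma)=\psi(X)$ almost surely. Then $K_{st}K_{s't}>0$ implies $\psi(s,\cdot)=\psi(s',\cdot)$, and hence $s=s'$ because $\CH>0$. So $K$ is a permutation matrix, and it preserves $\pi$ and $\psi$.
\end{proof}

In the symmetric model the criterion depends only on $\alpha/\beta$. Let $F_\sigma(K)$ be the largest value of $\Pr(X_1=\dots=X_k)$ over the same $X$ as in \eqref{eq:Psi}. Put
\[
\rsos=\sup_K\ \frac{\sum_{\sigma\text{ crossing}}F_\sigma(K)}{\sum_{\sigma\text{ monochromatic}}(1-F_\sigma(K))},
\]
where $K$ ranges over doubly stochastic matrices other than permutation matrices. The denominator is positive, and
\[
\Psi(K)-\Psi(\Id)=\frac{\log(\alpha/\beta)}{q^k}\Big(\beta\sum_{\text{crossing}}F_\sigma(K)-\alpha\sum_{\text{monochromatic}}(1-F_\sigma(K))\Big).
\]

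\begin{corollary}\label{cor:sym}
Consider the symmetric model with $\CH>1$. If $\alpha/\beta>\rsos$, a relaxation of constant degree is tight with high probability. If $\alpha/\beta<\rsos$, then with high probability no relaxation of degree at most $n/(\log n)^{7k}$ is tight.
\end{corollary}

\section{Efficient robust recovery}

This section concerns the symmetric model. A \emph{monotone modification} of $H$ is a hypergraph $H'$ obtained by adding hyperedges that are monochromatic under $y$ and deleting hyperedges that are crossing under $y$. The adversary sees $H$ and $y$ and may make any number of changes.

These changes only help the MLE, so they do not move the statistical threshold. They also preserve tightness of \eqref{eq:sos}, so Corollary \ref{cor:sym} gives a robust algorithm for $\alpha/\beta>\rsos$. One can do better. Let $\ag(\sigma)$ be the fraction of pairs $j<l$ with $\sigma_j=\sigma_l$, and define
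\begin{equation}\label{eq:rmon}
\rmon=\frac1{q-1}\sum_{\sigma\in[q]^k}\Big(\ag(\sigma)-\frac1q\Big)_+
=\frac1{q-1}\sum_{\sigma\in[q]^k}\Big(\frac1q-\ag(\sigma)\Big)_+ .
\end{equation}
The two sums agree because $\ag$ has average $1/q$.

\begin{theorem}\label{thm:robust}
Fix $k,q,\alpha,\beta$ with $(\sqrt\alpha-\sqrt\beta)^2>q^{k-1}$ and $\alpha/\beta>\rmon$. There is a polynomial-time algorithm that, with high probability over $H$, recovers the planted partition from every monotone modification of $H$.
\end{theorem}

The proof is in Appendix \ref{app:robust}. Above $\rmon$, no deletions can cancel the tendency of two vertices of a hyperedge to share a label. The key point is that this remains true inside every vertex set of linear size, because equal proportions of the communities are the worst case.

The added hyperedges may have any structure. We handle them by keeping a heaviest weighted sub-hypergraph that is nowhere denser than the model allows. This can only trade original hyperedges for monochromatic ones, so the excess agreement survives. An SDP then finds a split of the set that is correlated with $y$. Repeating the step a bounded number of times gives a list of labelings, one of them close to $y$. A relaxation confined to a neighbourhood of that labeling is tight, even when \eqref{eq:sos} is not.

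Several ingredients have precedents. Edges are discarded with the help of an SDP in \cite{MMV12}, and Grothendieck's inequality is used for block models in \cite{GV16}. We obtain correlation from a solution of minimum norm as in \cite{HS17}, and the iteration is an energy increment as in \cite{FK99}.

\section{Computational lower bounds}

Let $\Gamma$ be a finite abelian group and $\mu$ a distribution on $\Gamma^r$. Choose a secret $z\in\Gamma^N$ uniformly. A \emph{literal} is a pair $(v,a)\in[N]\times\Gamma$, and its \emph{value} is $z_v+a$. A \emph{planted sample} is an $r$-tuple of literals on distinct uniformly random variables, with shifts chosen so that the values have law $\mu$. In a \emph{null sample} the shifts are uniform. We call $\mu$ \emph{hard} if no polynomial-time algorithm distinguishes $O(N\log N)$ planted samples from as many null samples with error probability $o(1)$.

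\begin{hypothesis}
Every $\mu$ that has full support and is pairwise uniform is hard.
\end{hypothesis}

Hardness is expected for up to $N^{3/2-o(1)}$ samples. The evidence includes lower bounds for statistical algorithms in the Boolean case \cite{FPV18} and for SoS \cite{KMOW17}; see also \cite{BKS13}.

A closely related cryptographic assumption is \emph{$r$-sparse learning parity with noise (LPN) over $\FF_q$} \cite{Ale03,ADINZ17}. A sample is a pair $(c,b)$, where $c\in\FF_q^N$ is uniform among vectors with $r$ nonzero entries. The element $b$ equals $\ip{c,z}$, except that with probability $\nu$ it is replaced by a uniform element. We use the assumption that, for each constant $\nu>0$, $O(N\log N)$ such samples cannot be distinguished in the above sense from samples with uniform $b$.

A \emph{certifier} is an algorithm that takes a hypergraph and a feasible labeling, and never accepts unless the labeling maximizes $\ell_H$ among feasible labelings.

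\begin{theorem}\label{thm:hard}
Assume the planted CSP hypothesis.
\begin{itemize}
\item[(i)] If $\Psi(K)>\Psi(\Id)$ for some $K\in\cK$, then no polynomial-time certifier accepts $(H,y)$ with high probability.
\item[(ii)] In the symmetric model with $\alpha/\beta<\rmon$, there is a monotone adversary against which no polynomial-time algorithm achieves exact recovery with high probability.
\end{itemize}
If $k=3$ and $q$ is a prime power, then (ii) also follows from $3$-sparse LPN over $\FF_q$.
\end{theorem}

For (i) we hide a labeling better than $y$ in a hypergraph that looks like $H$, following the quiet planting method of \cite{BKW20}. For (ii) the adversary thins out the crossing hyperedges with $\ag>1/q$ until pairs of labels carry no information. Both reductions are in Appendix \ref{app:hard}.

\subsection{Comparison of the thresholds}

\begin{proposition}\label{prop:const}
The critical ratios take the following values.
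\[
\begin{array}{c|c|c}
 &\rmon&\rsos\\\hline
k=2,\text{ or }(k,q)=(3,2)&1&1\\
k=4,\ q=2&1&7/3\\
k=3,\ q\ge3&q-2&q+1\\
q=2,\ k\to\infty&\big(\sqrt{2/(\pi e)}+o(1)\big)\,2^{k-1}/k&(1+o(1))\,2^{k-1}/k
\end{array}
\]
If $q\ge k$, then $\rsos=1+q+\dots+q^{k-2}$. We have $\rmon>1$ exactly when $q(k-2)>k$. Outside the first row of the table, $\rmon<\rsos$ for all $k$ and $q$.
\end{proposition}

In the symmetric model, the region $\CH>1$ therefore splits into three parts.
\begin{itemize}
\item For $\alpha/\beta>\rsos$, hypergraphs behave like graphs. One relaxation recovers $y$, certifies it, and is robust.
\item For $\rmon<\alpha/\beta<\rsos$, robust recovery is possible in polynomial time, but SoS needs nearly linear degree to be tight. Under the hypothesis there is no efficient certifier.
\item For $\alpha/\beta<\rmon$, recovery from $H$ is still efficient \cite{ZT23,DW23}. Under the hypothesis, a monotone adversary creates a gap between what is statistically and what is computationally possible.
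\end{itemize}

It was suggested in \cite{KBG17} that gaps are governed by a notion of complexity extending the lowest nonzero Fourier degree of the signal. In the symmetric model that degree is two in all three regions. For SoS, the relevant quantity is how well the log-likelihood can be bounded above by functions of degree two. For robust recovery, it is whether the adversary can cancel the degree two part.

Theorems \ref{thm:sos} and \ref{thm:robust} are unconditional, while Theorem \ref{thm:hard} rests on the stated assumptions. We do not treat the boundary cases or the Gaussian model of \cite{KBG17}. The degree in Theorem \ref{thm:sos}(i) and the exponent of the running time in Theorem \ref{thm:robust} depend on the parameters, and it would be interesting to make them small.

\appendix

\section{Notation and preliminaries}

We condition on $y$. Constants may depend on the model but not on $n$. Put
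\[
V_s=\{i:y_i=s\},\qquad m=\frac{n\log n}{k},\qquad m_\sigma=m\,\pi(\sigma)\psi(\sigma).
\]
For $u\in\RR^n$, let $\bar u_s$ be the average of $u$ over $V_s$.

\subsection{Properties of the random hypergraph}

It is convenient to order the hyperedges. Select each ordered $k$-tuple $e$ of distinct vertices independently with probability $1-(1-p_e)^{1/k!}$. For each $k$-set with a selected ordering, keep one such ordering. The resulting sets have the law \eqref{eq:model}. Let $E_\sigma$ be the set of kept tuples with $y_e=\sigma$.

Let $y^{i\to t}$ be $y$ with its $i$th label replaced by $t$. Define $d_s=\sum_\tau\pi(\tau)\psi(s,\tau)$ and
\[
\Lambda_i(t)=\ell_H(y)-\ell_H(y^{i\to t})-(d_{y_i}-d_t)\log n .
\]

\begin{lemma}\label{lem:random}
With high probability the following hold.
\begin{itemize}
\item[(a)] For all $\sigma$, all $j\ne l$, and all $u,v\in\RR^n$,
\[
\Big|\sum_{e\in E_\sigma}u_{e_j}v_{e_l}-m_\sigma\bar u_{\sigma_j}\bar v_{\sigma_l}\Big|\le C\sqrt{\log n}\,(\|u\|^2+\|v\|^2).
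\]
\item[(b)] Uniformly over $\sigma$ and $S_1,\dots,S_k\subseteq[n]$,
\[
|E_\sigma\cap(S_1\times\dots\times S_k)|=m\,\psi(\sigma)\prod_{j}\frac{|S_j\cap V_{\sigma_j}|}{n}+o(m).
\]
\item[(c)] If $\CH>1$, then $\Lambda_i(t)\ge c_0\log n$ for all $i$ and $t\ne y_i$, where $c_0>0$ is a constant.
\end{itemize}
\end{lemma}

\begin{proof}
A given $k$-set is selected more than once with probability $O(n^{2-2k}\log^2n)$. With high probability no vertex lies in two such sets. Discarding repeats then changes the bilinear form in (a) by $O(1)$ in norm, and the counts in (b) by $O(n)$. So we may count all selected tuples. A tuple with labels $\sigma$ is selected with probability $(1+O(n^{-1}\log n))\,m\psi(\sigma)/n^k$.

(a) The matrix of the form $\sum_eu_{e_j}v_{e_l}$ has independent binomial entries of mean $O(n^{-1}\log n)$. With high probability none exceeds $2$, and truncating at $2$ changes each mean by $O(n^{-3}\log^3n)$. We use the following consequence of \cite[Corollary 3.12 and Remark 3.13]{BvH16}. An $n\times n$ matrix with independent, centered, uniformly bounded entries, whose variances sum to $O(\log n)$ in each row and column, has norm $O(\sqrt{\log n})$ with high probability. The expectation of our form differs from $m_\sigma\bar u_{\sigma_j}\bar v_{\sigma_l}$ by $o(1)$ in norm, and (a) follows.

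(b) By Bernstein's inequality, a deviation of $n(\log n)^{3/4}$ has probability $\exp(-\Omega(n\sqrt{\log n}))$. There are only $2^{kn}$ choices of the sets.

(c) Let $s=y_i$, and let $\lambda$ attain the maximum for $(s,t)$ in the definition of $\CH$. By independence of the hyperedges through $i$,
\[
\frac{\log\EE e^{-\lambda\Lambda_i(t)}}{\log n}\le\sum_\tau\pi(\tau)\psi(s,\tau)\Big[\Big(\frac{\psi(t,\tau)}{\psi(s,\tau)}\Big)^\lambda-1\Big]+\lambda(d_s-d_t)+o(1).
\]
The right side is at most $-\CH+o(1)$. Hence $\Pr(\Lambda_i(t)<c_0\log n)\le n^{c_0-\CH+o(1)}$. Take $c_0=(\CH-1)/2$ and a union bound.
\end{proof}

\subsection{A certificate near the planted labeling}

Write $p\succeq p'$ if $p-p'$ is a sum of squares plus multiples of the constraints $\sum_ix_{is}-\pi_sn$, with all degrees bounded independently of $n$. Then $\Etilde p\ge\Etilde p'$ for every feasible point of \eqref{eq:sos} of large enough constant degree.

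The functions $p\succeq0$ are closed under sums and products. They include every nonnegative function of boundedly many coordinates, since such a function is the square of its square root. Each of the two inequalities in Lemma \ref{lem:random}(a) says that a quadratic form is positive semidefinite. They therefore hold in the sense of $\succeq$ when the entries of $u$ and $v$ are functions of degree one.

\begin{lemma}\label{lem:local}
Let $\CH>1$, and let $\delta(x)$ be the fraction of vertices with $x_i\ne y_i$. There are constants $0<c_1<C_1$ such that, with high probability,
\[
\ell_H(y)-\ell_H(x)\succeq m\,(c_1\delta-C_1\delta^2).
\]
\end{lemma}

\begin{proof}
Let $u_i=\one\{x_i\ne y_i\}$. For a large constant $C$ and every hyperedge $e$,
\[
\log\frac{\psi(y_e)}{\psi(x_e)}\ \ge\ \sum_{i\in e}\log\frac{\psi(y_e)}{\psi(y^{i\to x_i}_e)}-C\sum_{j<l}u_{e_j}u_{e_l}.
\]
Indeed, equality holds if at most one vertex of $e$ is changed, and otherwise the last sum is at least $1$. The inequality involves $k$ coordinates, so it holds with $\succeq$. Summing over $e$ gives
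\[
\ell_H(y)-\ell_H(x)\succeq\sum_i\Lambda_i(x_i)+\log n\sum_i(d_{y_i}-d_{x_i})-C\sum_e\sum_{j<l}u_{e_j}u_{e_l}.
\]
By Lemma \ref{lem:random}(c), the first sum is $\succeq c_0km\delta$. The second sum is a combination of the constraints. For the third we use Lemma \ref{lem:random}(a), together with $\|u\|^2=n\delta$ and $0\preceq\bar u_s\preceq\delta/\pi_s$. This bounds it by $O(m)\delta^2+o(m)\delta$ in the sense of $\preceq$.
\end{proof}

\section{Proof of Theorem \ref{thm:sos}}\label{app:sos}

\subsection{Positivity in the overlap matrix}

Let $\cS$ be the set of all row-stochastic $q\times q$ matrices. The \emph{overlap matrix} $R=R(x)\in\cS$ has entries $R_{st}=|V_s|^{-1}\sum_{i\in V_s}x_{it}$. For $K\in\cS$ put
\[
\Delta(K)=\sum_s(1-\|K_s\|_2^2).
\]
The next lemma is a form of P\'olya's theorem that allows zeros at the vertices of $\cS$; compare \cite{PR06}.

\begin{lemma}\label{lem:polya}
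If a fixed polynomial $P$ satisfies $P\ge c\Delta$ on $\cS$ for some $c>0$, then $P(R(x))\succeq0$.
\end{lemma}

\begin{proof}
Each monomial in the entries of $K$ is the probability of an event concerning independent draws from the rows. So there are $r$ and $\varphi$ with $P(K)=\EE\varphi(\xi)$ on $\cS$, where $\xi$ consists of $r$ independent draws from each row.

Take a list of $L\ge r$ labels for each row, and let $\widehat K$ be the matrix of their empirical distributions. Let $U$ be the mean of $\varphi$ when $r$ positions of each list are drawn without replacement. Drawing with replacement gives $P(\widehat K)$ instead.

Consider list $s$. Drawing with replacement repeats a position with probability at most $r^2/L$. Conditioned on no repeat, it is the same as drawing without replacement. Conditioned on either event, each single draw is uniform. So in both cases all $r$ draws show the most frequent label, except with probability at most
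\[
r\big(1-\max_t\widehat K_{st}\big)\le r\big(1-\|\widehat K_s\|_2^2\big).
\]
The two ways of drawing thus give label sequences within total variation distance $r^3(1-\|\widehat K_s\|_2^2)/L$. Summing over $s$,
\[
|U-P(\widehat K)|\le2r^3\|\varphi\|_\infty\,\Delta(\widehat K)/L.
\]
For a large constant $L$, we conclude that $U\ge0$ for all lists.

Now let list $s$ consist of the labels under $x$ of $L$ independent uniform vertices of $V_s$. The average of $U$ over these vertices is $P(R(x))$. This writes $P(R(x))$ as an average of nonnegative functions of at most $qL$ coordinates.
\end{proof}

\subsection{Proof of part (i)}

Let $\cG$ be the set of polynomials $G$, not depending on $n$, such that with high probability
\[
\ell_H(y)-\ell_H(x)\succeq m\,G(R(x)).
\]
For a symmetry $g$, put $\delta_g(K)=\sum_s\pi_s(1-K_{s,g(s)})$. The objective and the constraints are invariant under $g$. So Lemma \ref{lem:local} shows that $G_g=c_1\delta_g-C_1\delta_g^2$ belongs to $\cG$.

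\begin{claim}
If $K\in\cS$ is not a symmetry, then $G(K)>0$ for some $G\in\cG$.
\end{claim}

\begin{proof}
The entries of $\pi R-\pi$ are multiples of the constraints. If $\pi K\ne\pi$, we may therefore take $G(R)=G_{\Id}(R)+C\|\pi R-\pi\|^2$ with $C$ large.

Now let $K\in\cK$. By linear programming duality, for each $\sigma$ there is a function $Q_\sigma\ge\log\psi$ on $[q]^k$ with two properties. It is a linear combination of indicators $\one\{X_j=t,X_l=t'\}$ with $j\ne l$. Moreover, if $\overline Q_\sigma(R)$ denotes the same combination of the products $R_{\sigma_jt}R_{\sigma_lt'}$, then $\overline Q_\sigma(K)$ equals the maximum in \eqref{eq:Psi}.

Apply Lemma \ref{lem:random}(a) with $u_i=x_{it}$ and $v_i=x_{it'}$. Since $\|u\|^2,\|v\|^2\preceq n$,
\[
\ell_H(x)\preceq\sum_\sigma\sum_{e\in E_\sigma}Q_\sigma(x_e)\preceq\sum_\sigma m_\sigma\overline Q_\sigma(R)+o(m).
\]
Also $\ell_H(y)=m\Psi(\Id)+o(m)$ by Lemma \ref{lem:random}(b). Put $\epsilon=(\Psi(\Id)-\Psi(K))/2>0$. Then
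\[
G=\Psi(\Id)-\sum_\sigma\pi(\sigma)\psi(\sigma)\overline Q_\sigma-\epsilon
\]
belongs to $\cG$, and $G(K)=\epsilon$.
\end{proof}

Choose $\eta>0$ so that the sets $\{\delta_g<3\eta\}\subseteq\cS$ are disjoint, and $G_g\ge c_1\delta_g/2$ on the set indexed by $g$. By the claim, these sets and the sets
\[
\{G>0\}\setminus\bigcup_g\{\delta_g\le2\eta\},\qquad G\in\cG,
\]
form an open cover of the compact set $\cS$. Take a finite subcover, with associated polynomials $G_a$, and a subordinate continuous partition of unity $(\chi_a)$. Then $\chi_g=1$ on $\{\delta_g\le2\eta\}$, and $\sum_a\chi_aG_a>0$ except at the symmetries.

Let $\widehat K$ be the empirical matrix of $L$ independent draws from each row of $K$. Define the Bernstein polynomials $w_a(K)=\EE\chi_a(\widehat K)$. They sum to $1$ on $\cS$. Each $w_a(R(x))$ is an average of nonnegative functions of at most $qL$ coordinates. Multiplying the certificate for $G_a$ by $w_a(R)$ and summing, we obtain
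\[
G^*:=\sum_aw_aG_a\in\cG .
\]

We now take $L$ to be a large constant. Since $w_a\to\chi_a$ uniformly, $G^*$ is positive on the compact set where all $\delta_g\ge\eta$. If $\delta_g(K)\le\eta$, then Chebyshev's inequality gives
\[
1-w_g(K)\le\Pr\big(\delta_g(\widehat K)>2\eta\big)\le\frac{\delta_g(K)}{L\eta^2}.
\]
On this set, therefore,
\[
G^*\ge G_g-2(1-w_g)\max_a\|G_a\|_\infty\ge c_1\delta_g/4.
\]
Since $\Delta\le2\delta_g/\min_s\pi_s$, there is $c>0$ with $G^*\ge2c\Delta$ on all of $\cS$. Lemma \ref{lem:polya}, applied to $G^*-c\Delta$, yields
\[
\ell_H(y)-\ell_H(x)\succeq cm\,\Delta(R)=cm\sum_s\frac1{|V_s|^2}\sum_{i,j\in V_s}\one\{x_i\ne x_j\}.
\]

For a large constant $D$, the value of \eqref{eq:sos} is thus $\ell_H(y)$. Every maximizer has $\Etilde\one\{x_i=x_j\}=1$ whenever $y_i=y_j$. The constraints give $\sum_{i,j}\Etilde\one\{x_i=x_j\}=\sum_s|V_s|^2$, so the remaining terms, which are nonnegative, all vanish. \qed

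\subsection{Pseudo-expectations with prescribed marginals}

The following lemma is a version of the main construction of \cite{KMOW17}. We give a short proof, using closed sets defined by a predimension as in \cite{Hru93}. A \emph{cycle} of length $h\ge2$ in a family of sets is a cyclic sequence of $h$ distinct elements in which consecutive pairs lie in $h$ distinct members.

\begin{lemma}\label{lem:pseudo}
Let $k\ge3$, let $\Gamma$ be a finite abelian group, and let $\cF$ be a family of $k$-subsets of $[N]$. Suppose that each $f\in\cF$ carries a pairwise uniform distribution on $\Gamma^f$. Define
\[
\dim A=|A|-\sum_{f\in\cF}\big(|f\cap A|-\tfrac32\big)_+ .
\]
Suppose that $\dim A\ge\epsilon|A|$ whenever $|A|\le L$, and that $\cF$ has no cycle of length at most $3/(2\epsilon)$. Then for every integer $r$ with $k\le r\le\epsilon L/4$, there is a pseudo-expectation of degree $2r$ on $\Gamma^N$ with the given marginal on each $f$.
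\end{lemma}

\begin{proof}
Call $A$ \emph{closed} if $|A|\le L$, $\dim A\le r$, and $\dim B>\dim A$ for all $B\supsetneq A$ with $|B|\le L$. A closed set has at most $L/4$ elements. Closed sets have four properties.

(1) \emph{The empty set is closed, and each set of size at most $r$ lies in a closed set.} For the second statement, take an inclusion-maximal minimizer of $\dim$ among its supersets of size at most $L$.

(2) \emph{If $A$ is closed and $|f\cap A|\ge2$, then $f\subseteq A$.} Otherwise, adding an element of $f$ to $A$ would not increase $\dim$.

(3) \emph{If $A$ and $A'$ are closed, so is $A\cap A'$.} The function $\dim$ is submodular. So for $|B|\le L/2$,
\[
\dim(A\cap B)\le\dim B+\dim A-\dim(A\cup B)\le\dim B,
\]
and the last inequality is strict unless $B\subseteq A$. In particular $\dim(A\cap A')\le r$. Suppose that $B\supsetneq A\cap A'$ has $|B|\le L$ and $\dim B\le\dim(A\cap A')$. Then $|B|\le L/4$. Intersecting $B$ with $A$ and then with $A'$ gives $\dim(A\cap A')<\dim B$, a contradiction.

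(4) \emph{Each $f\in\cF$ is closed.} There are no cycles of length two, so $\dim f=3/2$. Suppose that $B\supsetneq f$ has $|B|\le L$ and $\dim B\le3/2$. Then $|B|\le3/(2\epsilon)$, so the traces of $\cF$ on $B$ contain no cycle. Hence $\dim B$ is the number of connected components plus half the number of traces of size at least two. This is at least $2$, a contradiction.

Let $w_f$ be the density of the distribution on $\Gamma^f$ relative to the uniform one. Put $W_B=\prod_{f\subseteq B}w_f$. Below, $\EE$ refers to a uniform $z\in\Gamma^N$.

\begin{claim}
If $A,A'$ are closed, $B\supseteq A\cup A'$ and $|B|\le L$, then $\EE[W_B\mid z_{A\cup A'}]=W_{A\cup A'}$.
\end{claim}

By pairwise uniformity, $w_f-1$ is a combination of characters whose supports have size at least three. Expand the product of the $w_f$ with $f\subseteq B$ and $f\not\subseteq A\cup A'$. A term other than $1$ chooses supports $T_f\subseteq f$ for $f$ in a nonempty family. Let $U$ be their union. The conditional expectation of the term vanishes unless every element of $U\setminus(A\cup A')$ lies in at least two supports. In that case
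\begin{equation}\label{eq:cover}
|U\setminus A|+|U\setminus A'|\le\sum_f|T_f|.
\end{equation}
By (2), each chosen $f$ meets $A$ at most once. So $U\not\subseteq A$, and
\[
0<\dim(A\cup U)-\dim A\le|U\setminus A|-\sum_f\big(|T_f|-\tfrac32\big)\le|U\setminus A|-\frac12\sum_f|T_f|.
\]
Adding the same inequality for $A'$ contradicts \eqref{eq:cover}. This proves the claim.

Taking $A=A'=\emptyset$ shows that $W_B$ is a probability density for $|B|\le L$. For a character $\chi$ supported in a union $A\cup A'$ of two closed sets, define $\Etilde\chi=\EE[\chi W_{A\cup A'}]$. This does not depend on the choice of $A,A'$: apply the claim with $B$ the union of two choices. Extend $\Etilde$ linearly. By (1) it is defined on all functions of degree at most $2r$, and by (4) it has the required marginals.

It remains to prove positivity. By (2) and $k\ge3$, every $f\subseteq A\cup A'$ lies in $A$ or in $A'$. So under the density $W_{A\cup A'}$, the variables $z_A$ and $z_{A'}$ are conditionally independent given $z_{A\cap A'}$.

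For closed $A$, let $\mathcal N_A$ be the space of functions $p$ of $z_A$ such that $\Etilde[pp']=0$ whenever $p'$ depends only on a closed proper subset of $A$. The form $\Etilde[pp']$ is positive semidefinite on functions of $z_A$. By orthogonal projection, induction on $|A|$, and (1), every $p$ of degree at most $r$ can be written as $p=\sum_Ap_A$ with $p_A\in\mathcal N_A$.

Let $A\ne A'$ be closed, and assume without loss of generality that $A\not\subseteq A'$. By conditional independence, in $\Etilde[p_Ap_{A'}]$ we may replace $p_{A'}$ by its conditional expectation given $z_{A\cap A'}$. By (3), the result is zero. Therefore $\Etilde p^2=\sum_A\Etilde p_A^2\ge0$.
\end{proof}

\subsection{Proof of part (ii)}\label{app:lower}

The inequality in the proof of Corollary \ref{cor:graph} shows that the assumption forces $k\ge3$.

\emph{Encoding feasible labelings.} The function $\Psi$ is continuous. Indeed, we can change the marginals of $X$ from those of $K$ to those of $K'$ by applying an optimal coupling independently to each coordinate. This preserves pairwise independence and alters $X$ with probability $O(\|K-K'\|)$. Since $\cK$ is a rational polytope, we may assume that the entries of $K$ are multiples of $1/M$ for some integer $M$.

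Let $\Gamma=\ZZ_M$, and choose maps $\phi_s:\Gamma\to[q]$ that send the uniform distribution to $K_s$. For each $\sigma$, draw a maximizer $X$ in \eqref{eq:Psi}, and replace each $X_j$ by an independent uniform element of $\phi_{\sigma_j}^{-1}(X_j)$. This defines a pairwise uniform distribution $\mu_\sigma$ on $\Gamma^k$.

Write $\pi_s=b_s/b$ with integers $b_s,b$. Divide the vertices into $N=\lfloor n/(bM)\rfloor$ blocks, leaving $O(1)$ vertices over. Give the vertices shifts in $\Gamma$ so that, for every $s$ and $a$, each block has exactly $b_s$ vertices of $V_s$ with shift $a$. For $z\in\Gamma^N$ and a vertex $i$ with block $v$ and shift $a$, set
\[
x(z)_i=\phi_{y_i}(z_v+a).
\]
On leftover vertices set $x(z)_i=y_i$. Since $\pi K=\pi$, the labeling $x(z)$ is feasible for every $z$.

\emph{Expansion.} Ignore hyperedges that contain a leftover vertex or two vertices of one block. Their expected number is $O(\log n)$. Each other hyperedge $e\in E_\sigma$ gives a $k$-set $f$ of blocks. We equip $f$ with the distribution under which the shifted values $z_v+a$ at the vertices of $e$ have law $\mu_\sigma$.

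For a set $A$ of $h\le N/\log n$ blocks, let $Z_A=\sum_f(|f\cap A|-1)_+$. The expected number of $f$ with $|f\cap A|=j$ is $O(h(h/N)^{j-1}\log n)$. With $\lambda=N/(h\log n)$, independence gives $\EE\lambda^{Z_A}\le e^{O(h)}$. So the probability that some $A$ of size $h$ has $Z_A>(1+\frac1{2k})h$ is at most
\[
\binom Nh e^{O(h)}\lambda^{-(1+\frac1{2k})h}\le\Big(C(\log n)^{1+\frac1{2k}}(h/N)^{\frac1{2k}}\Big)^h .
\]
The sum of these bounds over $1\le h\le L:=N/(\log n)^{6k}$ is $o(1)$. For integers $j\le k$ we have $(j-\frac32)_+\le(1-\frac1{2k})(j-1)_+$. Hence, with high probability,
\[
\dim A\ge\frac{|A|}{4k^2}\qquad\text{whenever }|A|\le L.
\]
The expected number of cycles of length at most $6k^2$ is polylogarithmic in $n$. We also ignore the hyperedges on these cycles, which can only increase $\dim$.

\emph{Conclusion.} Lemma \ref{lem:pseudo} gives a pseudo-expectation in $z$ of degree $\Omega(L)$, which exceeds $n/(\log n)^{7k}$ for large $n$. The substitution $x=x(z)$ does not increase degrees, and it makes the size constraints hold identically. So it gives a feasible point of \eqref{eq:sos}. Each of the $o(m)$ ignored hyperedges contributes at least $\min\log\psi$. The value is therefore at least $m\Psi(K)-o(m)$, whereas $\ell_H(y)=m\Psi(\Id)+o(m)$. \qed

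\section{Proof of Theorem \ref{thm:robust}}\label{app:robust}

We work on the event of Lemma \ref{lem:random}, and $H'$ is an arbitrary monotone modification of $H$. All convex programs below have bounded feasible sets, and are semidefinite programs or have a semidefinite separation oracle. We treat their solutions as exact. The estimates tolerate inverse-polynomial errors, so the ellipsoid method suffices.

\subsection{Equal proportions are the worst case}

\begin{lemma}\label{lem:worst}
Let $P$ be a distribution on $[q]$, let $b=\|P\|_2^2$, and let $\sigma\sim P^{\otimes k}$. Then
\[
\EE\,(b-\ag(\sigma))_+\le\rmon\,(1-b)\sum_sP_s^k .
\]
\end{lemma}

\begin{proof}
Since $\EE\,\ag(\sigma)=b$, the left side equals $\EE(\ag(\sigma)-b)_+$. As $b\ge1/q$ and $\ag\le1$,
\[
(\ag(\sigma)-b)_+\le\frac{1-b}{1-1/q}\Big(\ag(\sigma)-\frac1q\Big)_+ .
\]
The inequality of arithmetic and geometric means gives $\prod_jP_{\sigma_j}\le\frac1k\sum_jP_{\sigma_j}^k$. Since $\ag$ is invariant under permutations of the labels, it follows that
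\[
\sum_\sigma\Big(\ag(\sigma)-\frac1q\Big)_+\prod_jP_{\sigma_j}\le\Big(\frac1q\sum_sP_s^k\Big)\sum_\sigma\Big(\ag(\sigma)-\frac1q\Big)_+ .
\]
Combine the two displays with \eqref{eq:rmon}.
\end{proof}

\subsection{Splitting a set of vertices}

For a nonempty $S\subseteq[n]$, let $P^S$ be the distribution of the labels $y_i$ over $i\in S$. The \emph{impurity} of $S$ is $1-\|P^S\|_2^2$.

\begin{lemma}\label{lem:split}
For every $\epsilon\in(0,1)$ there are $\gamma>0$ and a polynomial-time procedure that takes $(H',S)$ and outputs a list of subsets of $S$, with the following property. Fix $\kappa>0$ and let $n$ be large. If $|S|\ge\kappa n$ and $S$ has impurity at least $\epsilon$, then for some $S'$ in the list and some label $s$,
\[
\frac{|S'|}{|S|}\big(P^{S'}_s-P^S_s\big)\ge2\gamma .
\]
\end{lemma}

It is important that $\gamma$ does not depend on $\kappa$.

\begin{proof}
Write $P=P^S$, and set
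\[
\tau=\tfrac12(\alpha-\beta\rmon)\,q^{1-k}\epsilon,\qquad\gamma=\frac{\tau^2}{16\alpha^2},\qquad m_S=m\Big(\frac{|S|}n\Big)^k .
\]
Let $H[S]$ denote the hyperedges inside $S$. For a symmetric $S\times S$ matrix $X$, let $\overline X$ and $\var(X)$ be the mean and variance of its entries. Let $X(e)$ be the average of $X_{ij}$ over pairs of distinct $i,j\in e$. Let $\cZ$ be the set of symmetric, entrywise nonnegative matrices of the form $Z_{ij}=\ip{a_i,b_j}$ with $\|a_i\|,\|b_j\|\le1$.

The procedure has three steps.
\begin{itemize}
\item[(1)] Find weights $\theta\in[0,1]^{H'[S]}$ that maximize $\sum_e\theta_e$ subject to
\begin{equation}\label{eq:upper}
\sum_e\theta_eZ(e)\le\alpha m_S(\overline Z+\gamma)\qquad\text{for all }Z\in\cZ.
\end{equation}
\item[(2)] Find a positive semidefinite $X$ with entries in $[0,1]$ that minimizes $\var(X)$ subject to
\begin{equation}\label{eq:excess}
\sum_e\theta_e\big(X(e)-\overline X\big)\ge\tau m_S .
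\end{equation}
If there is none, output the empty list.
\item[(3)] Output all sets $\{i\in S:X_{ij}>t\}$ with $j\in S$ and $t\in[0,1]$. There are $O(n^2)$ of them.
\end{itemize}

\emph{The surviving original hyperedges satisfy \eqref{eq:upper}.} Fix $j\ne l$. Let $A_{ii'}$ count the ordered hyperedges $e\in H[S]$ with $(e_j,e_l)=(i,i')$. Apply Lemma \ref{lem:random}(b) with $S_j,S_l\subseteq S$ arbitrary and all other sets equal to $S$. It gives a matrix $A^0$, with entries at most $\alpha m_S/|S|^2$, such that every rectangle sum of $A-A^0$ is $o(m)$.

Grothendieck's inequality says that $|\sum B_{ii'}\ip{a_i,b_{i'}}|$, for vectors in the unit ball, is at most an absolute constant times the largest absolute rectangle sum of $B$. So $\ip{A,Z}\le\alpha m_S\overline Z+o(m)$ for all $Z\in\cZ$. Average over $j,l$ and use $m_S\ge\kappa^km$. For large $n$, this shows that the indicator of $E^0:=H[S]\cap H'[S]$ satisfies \eqref{eq:upper}.

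\emph{The planted partition satisfies \eqref{eq:excess}.} By the maximality of $\theta$,
\[
\sum_{e\in E^0}(1-\theta_e)\le\sum_{e\in H'[S]\setminus E^0}\theta_e .
\]
Let $Y_{ij}=\one\{y_i=y_j\}$, so that $\overline Y=b:=\|P\|_2^2$ and $Y(e)=\ag(y_e)$. Every hyperedge has $Y(e)-b\le1-b$, with equality for the added ones. Consequently
\[
\sum_e\theta_e(Y(e)-b)\ge\sum_{e\in E^0}(Y(e)-b).
\]
The set $E^0$ contains all monochromatic hyperedges of $H[S]$ and some of the crossing ones. By Lemma \ref{lem:random}(b), the right side is at least
\[
m_S\Big(\alpha(1-b)\sum_sP_s^k-\beta\,\EE(b-\ag(\sigma))_+-o(1)\Big),\qquad\sigma\sim P^{\otimes k}.
\]
We have $1-b\ge\epsilon$ and $\sum_sP_s^k\ge q^{1-k}$. By Lemma \ref{lem:worst}, the last display is at least $(2\tau-o(1))m_S$. So $Y$ is feasible in step (2).

\emph{The minimizer has large variance.} Write $X_{ij}=\ip{v_i,v_j}$ and $\xi=\overline X^{1/2}$. Then $X_{ij}-\overline X=\ip{(v_i,\xi),(v_j,-\xi)}$. Taking tensor squares shows that the matrix $Z_{ij}=(X_{ij}-\overline X)^2/4$ is in $\cZ$. The all-ones matrix is also in $\cZ$, so $\sum_e\theta_e\le2\alpha m_S$. By \eqref{eq:excess}, Cauchy--Schwarz and \eqref{eq:upper},
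\[
\tau^2m_S^2\le\Big(\sum_e\theta_e\Big)\Big(4\sum_e\theta_eZ(e)\Big)\le2\alpha^2m_S^2\,\big(\var(X)+4\gamma\big).
\]
Hence $\var(X)\ge4\gamma$.

\emph{Rounding.} The matrix $X$ minimizes the variance over a convex set containing $Y$. By first-order optimality,
\[
\frac1{|S|^2}\sum_{i,j}X_{ij}(Y_{ij}-b)\ge\var(X)\ge4\gamma .
\]
Let $y_{is}=\one\{y_i=s\}$ and $c_{js}=|S|^{-1}\sum_iX_{ij}(y_{is}-P_s)$. We have
\[
Y_{ij}-b=\sum_s(y_{is}-P_s)\,y_{js}+\sum_sP_s\,(y_{js}-P_s).
\]
As $X$ is symmetric, the average above is a sum of two convex combinations of the numbers $c_{js}$. So some $c_{js}\ge2\gamma$. Since $X_{ij}=\int_0^1\one\{X_{ij}>t\}\,dt$, one of the level sets of column $j$ has the required property.
\end{proof}

\subsection{From splitting to exact recovery}

Let $\eta=c_1/(4C_1)$, with the constants of Lemma \ref{lem:local}. Put $\epsilon=\eta/3$, and take $\gamma$ from Lemma \ref{lem:split}. Let $T=\lceil1/(4\epsilon\gamma^2)\rceil$ and $\kappa=\epsilon2^{-T}$.

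\emph{A list of approximate labelings.} Start from the partition of $[n]$ with one cell. In each of $T$ rounds, every cell is either left alone or split in two along a member of its list. Enumerate all ways of making these choices. For each final partition, enumerate all labelings that are constant on its cells. There are at most $2^T$ cells, so this takes polynomial time.

Let $\Phi$ be the average impurity of the cells, weighted by size. Splitting $S$ into $S'$ and $S''$ lowers $\Phi$ by
\[
\frac{|S'|}n\|P^{S'}-P^S\|_2^2+\frac{|S''|}n\|P^{S''}-P^S\|_2^2 .
\]
For the set $S'$ of Lemma \ref{lem:split}, this is at least $4\gamma^2|S|/n$.

Cells smaller than $\kappa n$ contain at most $\epsilon n$ vertices in total. So while $\Phi>3\epsilon$, the cells to which the lemma applies contain at least $\epsilon n$ vertices, and some choice of splits lowers $\Phi$ by at least $4\epsilon\gamma^2$. Since $\Phi<1$ initially, some final partition has $\Phi\le3\epsilon=\eta$. Give each of its cells its most frequent true label. As $1-\max_sP_s\le1-\|P\|_2^2$, the resulting labeling differs from $y$ on at most $\eta n$ vertices.

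\emph{A local relaxation.} For each listed labeling $x^\circ$, let $d(x)$ be the fraction of vertices where $x$ differs from $x^\circ$. Solve \eqref{eq:sos} for $H'$, at a large constant degree, with the additional constraints
\[
\Etilde\big[x_{is}(\eta-d(x))\big]\ge0\qquad\text{for all }i,s.
\]
If the program is feasible, label each $i$ by an $s$ that maximizes $\Etilde x_{is}$.

Suppose that $d(y)\le\eta$, so that evaluation at $y$ is feasible. The triangle inequality in each coordinate gives $\delta\preceq d+\eta$. Also $\delta$ is a nonnegative combination of the $x_{is}$. So every feasible $\Etilde$ has
\[
\Etilde\delta^2\le\Etilde[\delta(d+\eta)]\le2\eta\,\Etilde\delta .
\]
Each monotone change adds a nonnegative function of $k$ coordinates to $\ell_H(y)-\ell_H(x)$. Lemma \ref{lem:local} therefore gives
\[
\ell_{H'}(y)-\Etilde\ell_{H'}(x)\ge m(c_1-2C_1\eta)\,\Etilde\delta=\tfrac12c_1m\,\Etilde\delta .
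\]
Every maximizer has $\Etilde\delta=0$, and the rounding returns $y$.

\emph{Selection.} Among the feasible labelings obtained by rounding, output one that maximizes $\ell_{H'}$. It suffices to show that $y$ is the only feasible maximizer of $\ell_H$, up to permuting labels, because monotone changes preserve this property.

Lemma \ref{lem:local} covers feasible labelings within distance $\eta n$ of a relabeling of $y$. For any other feasible $x$, the doubly stochastic matrix $R$ is bounded away from the permutation matrices. So $\sum_{s,t}R_{st}^k\le q-c$ for a constant $c>0$. By Lemma \ref{lem:random}(b), the number of hyperedges of $H$ that are monochromatic under $x$ is
\[
mq^{-k}\Big(\beta q+(\alpha-\beta)\sum_{s,t}R_{st}^k\Big)+o(m).
\]
This is less than the corresponding number for $y$. \qed

\section{Proof of Theorem \ref{thm:hard}}\label{app:hard}

In both reductions we permute the vertices at random before running the assumed algorithm, so that $y$ is uniform.

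\subsection{Certification}

Use the blocks, the map $x(z)$ and the distributions $\mu_\sigma$ of Appendix \ref{app:lower}, with $n=bMN$. Mix each $\mu_\sigma$ with the uniform distribution, giving the latter a small weight $\nu>0$. The product $\mu=\bigotimes_\sigma\mu_\sigma$ on $\Gamma^{kq^k}$ has full support and is pairwise uniform.

Given samples for $\mu$, we build a hypergraph. For each $\sigma$, take a Poisson number of fresh samples and keep the $k$ literals belonging to the factor $\mu_\sigma$. Replace the $j$th literal $(v,a)$ by a uniform vertex of $V_{\sigma_j}$ with block $v$ and shift $a$. Include the resulting $k$-set.

A null sample gives a uniform tuple with labels $\sigma$ and vertices in distinct blocks. Choose the Poisson means so that, under the null, each such tuple $e$ occurs a Poisson number of times with mean $-\log(1-p_e)/k!$. With high probability this uses $O(N\log N)$ samples. Finally, include each $k$-set that has two vertices in one block independently with probability $p_e$.

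Under the null, the hypergraph has exactly the law \eqref{eq:model}. Under the planted distribution, the repeated sets and the sets added at the end number $o(m)$ with high probability. The law of large numbers then gives
\[
\ell_H(x(z))-\ell_H(y)=m\big(\Psi(K)-\Psi(\Id)+O(\nu)+o(1)\big),
\]
which is positive for small $\nu$. A certifier cannot accept $y$ in this case. A certifier that accepts with high probability under \eqref{eq:model} would thus show that $\mu$ is not hard. \qed

\subsection{Robust recovery}

\begin{lemma}\label{lem:reduce}
Let $|\Gamma|=q$, and let $\mu$ be a hard distribution on $\Gamma^k$ that is invariant under permutations of the coordinates. Suppose that
\[
\min_{\sigma\text{ monochromatic}}\mu(\sigma)>\frac\alpha\beta\ \max_{\sigma\text{ crossing}}\mu(\sigma).
\]
Then the conclusion of Theorem \ref{thm:hard}(ii) holds.
\end{lemma}

\begin{proof}
Take the $n=qN$ literals as vertices, and let $y$ assign to each literal its value. This labeling is feasible. Choose a multiple $h$ of $\mu$ with $h>\alpha$ on monochromatic tuples and $h\le\beta$ on crossing tuples.

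Draw a Poisson number of samples, with mean $\Theta(n\log n)$ chosen as follows. In the planted case, each $k$-set $e$ of literals on distinct variables should occur a Poisson number of times with mean $h(y_e)\log n/\binom{n-1}{k-1}$. The required total mean does not depend on $z$. Let $H'$ consist of the sets that occur.

In the planted case, given $y$, the $k$-sets are present independently. Every monochromatic set uses distinct variables, and for large $n$ it is present with probability at least $p_e$. Every crossing set is present with probability at most $p_e$. So $H'$ has the law of the output of a randomized monotone adversary.

Run the recovery algorithm on $H'$, and compute the fraction of samples that are monochromatic under its output. If the algorithm succeeds against this adversary, then in the planted case the fraction converges to the $\mu$-probability of a monochromatic tuple. This exceeds $q^{1-k}$. In the null case, a Chernoff bound and a union bound show that the fraction is $q^{1-k}+o(1)$ for all feasible labelings at once. Declaring ``null'' whenever the output is infeasible or the fraction is small distinguishes the two cases.
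\end{proof}

Choose $\rho$ with $\alpha/\beta<\rho<\rmon$, and put $\lambda=(\rmon-\rho)/(\rmon-1)\in(0,1)$. Let $\mu$ be proportional to
\begin{equation}\label{eq:hide}
h(\sigma)=\begin{cases}
\rho&\text{if $\sigma$ is monochromatic},\\
\lambda&\text{if $\sigma$ is crossing and }\ag(\sigma)\ge1/q,\\
1&\text{if }\ag(\sigma)<1/q.
\end{cases}
\end{equation}
By \eqref{eq:rmon},
\[
\sum_\sigma h(\sigma)\Big(\ag(\sigma)-\frac1q\Big)=(q-1)\big(\rho+\lambda(\rmon-1)-\rmon\big)=0 .
\]
The distribution $\mu$ is invariant under permutations of the coordinates and of the labels, and two coordinates agree with probability $1/q$. So it is pairwise uniform. It has full support, and Lemma \ref{lem:reduce} proves (ii).

Now let $k=3$ and let $q$ be a prime power. There is nothing to prove unless $q\ge4$, and then $\rmon=q-2$. Given $3$-sparse LPN samples, list the three variables of each in random order. Keep a sample if its nonzero coefficients satisfy $c_1+c_2+c_3=0$, which happens with constant probability. Choose shifts $a\in\FF_q^3$ uniformly subject to $\sum_jc_ja_j=-b$.

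If $b$ is uniform, the shifts are uniform. If the equation is correct, the values $w$ of the three literals are uniform on the plane $\sum_jc_jw_j=0$. There are $q-2$ such planes, all equally likely, and each contains every monochromatic triple. For any other triple $w$, the vector $c$ must be proportional to $(w_2-w_3,\,w_3-w_1,\,w_1-w_2)$. So $w$ lies in exactly one plane if its entries are distinct, and in none otherwise.

We have produced samples for a symmetric distribution $\mu$, which is therefore hard. Its ratio in Lemma \ref{lem:reduce} tends to $q-2$ as the noise rate tends to zero. A small constant noise rate completes the proof. \qed

\section{Proof of Proposition \ref{prop:const}}

\emph{Values of $\rmon$.} The monochromatic tuples contribute exactly $1$ to the first expression in \eqref{eq:rmon}. The largest value of $\ag$ on a crossing tuple is $(k-2)/k$. So $\rmon>1$ if $q(k-2)>k$, and $\rmon=1$ otherwise.

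For $k=3$ and $q\ge3$, the $3q(q-1)$ tuples with $\ag=1/3$ contribute $q-3$, so $\rmon=q-2$. For $q=2$, let $S$ be a sum of $k$ independent uniform signs. Then
\[
\rmon=\frac{2^{k-1}}{k(k-1)}\,\EE(S^2-k)_+ .
\]
The asymptotic value follows from the central limit theorem, since $\EE(G^2-1)_+=\sqrt{2/(\pi e)}$ for a standard Gaussian $G$.

\emph{A lower bound on $\rsos$.} Suppose that a pairwise uniform distribution is monochromatic with probability $F$. Taking all entries of $K$ equal to $1/q$ gives
\begin{equation}\label{eq:unif}
\rsos\ge(q^{k-1}-1)\frac F{1-F}.
\end{equation}
Use \eqref{eq:hide} with $\rho=\rmon$ and $\lambda=0$. This gives $\rsos\ge\rmon(q^k-q)/N_0$, where $N_0$ counts the tuples with $\ag<1/q$. We have $N_0<q^k-q$ whenever $q(k-2)\ge k$. This covers every case outside the first row of the table.

\emph{The case $q\ge k$.} Let the labels be all equal with probability $1/q$ and all distinct otherwise, uniformly in each case. This distribution is pairwise uniform, so \eqref{eq:unif} gives $\rsos\ge(q^{k-1}-1)/(q-1)$.

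Conversely, $1-F_{(s,\dots,s)}(K)\ge\Pr(X_1\ne X_2)=1-\|K_s\|_2^2$. So the denominator in the definition of $\rsos$ is at least $\Delta(K)$. For crossing $\sigma$, let $j$ be the first index with $\sigma_j\ne\sigma_1$. Then $F_\sigma(K)\le\ip{K_{\sigma_1},K_{\sigma_j}}$. Each ordered pair of distinct labels arises from $(q^{k-1}-1)/(q-1)$ tuples. Since $K$ is doubly stochastic, $\sum_{s\ne t}\ip{K_s,K_t}=\Delta(K)$. This proves the matching upper bound.

\emph{The case $q=2$.} Use labels $\pm1$, and let $k'=2\lceil k/2\rceil$. Take a uniform constant vector with probability $1/k'$, and otherwise a uniform vector with $|\sum_jX_j|\le1$. Then $\EE(\sum_jX_j)^2=k$, so by symmetry the distribution is pairwise uniform. By \eqref{eq:unif},
\[
\rsos\ge\frac{2^{k-1}-1}{k'-1}.
\]
This is $1$ for $k=3$, it is $7/3$ for $k=4$, and it is $(1+o(1))2^{k-1}/k$ for large $k$.

For the upper bounds, put $Z_j=\sigma_jX_j$. These signs are pairwise independent with a common mean, which depends only on $K$. Let $D_{jl}=\one\{Z_j\ne Z_l\}$ and $b=\EE D_{12}>0$, so that $\var(Z_j)=2b$. At most $\lfloor k^2/4\rfloor$ pairs can disagree. So for monochromatic $\sigma$,
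\[
1-F_\sigma\ge\binom k2\frac b{\lfloor k^2/4\rfloor}.
\]
Let $\sigma$ be crossing, with $h$ negative entries and average $\bar\sigma$. Put $v=\sum_j(\sigma_j-\bar\sigma)^2=4h(k-h)/k$. The sum $\sum_j(\sigma_j-\bar\sigma)Z_j$ has second moment $2bv$, and it equals $\pm v$ when $X$ is constant. Hence
\[
F_\sigma\le\frac{2b}v=\frac{bk}{2h(k-h)}.
\]
Summing over $\sigma$ gives $\rsos\le(1+o(1))2^{k-1}/k$.

If one entry of $\sigma$, say the first, differs from all the others, then also
\[
F_\sigma\le\tfrac12\,\EE(D_{12}+D_{13}-D_{23})=b/2.
\]
So for $k\in\{3,4\}$, every crossing $\sigma$ has $F_\sigma\le b/2$, and both monochromatic tuples have $1-F_\sigma\ge3b/2$. This gives $\rsos\le1$ for $k=3$ and $\rsos\le7/3$ for $k=4$. \qed

\end{document}
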